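\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\J}{\mathcal J}
\newcommand{\Lg}{\mathcal L}
\newcommand{\bK}{\mathbf K}

\title{A main gap for stationary preserving\\ potential isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two non-isomorphic structures of regular cardinality $\kappa$ are called
twins if they become isomorphic in a generic extension that has no new
sequences of length less than $\kappa$ and in which all stationary subsets of
$\kappa$ survive. We prove that a countable theory has twins if and only if it
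is unclassifiable, for every regular
$\kappa=\kappa^{\aleph_0}>2^{\aleph_0}$ that is not weakly compact in $L$. One
semi-proper tree does the forcing for all theories at once.

We also obtain twins of cardinality $\aleph_1$ for all unclassifiable theories
from $2^{\aleph_0}<2^{\aleph_1}$. Relative to large cardinals, we show that
the equivalence can fail at $\aleph_2$ although semi-proper trees exist there.
\end{abstract}

\section*{Introduction}

Non-isomorphic structures may become isomorphic when the universe of sets is
enlarged. If this happens to models of a theory in an extension that leaves
invariants of a certain kind undisturbed, then such invariants cannot classify
the models. Nadel and Stavi~\cite{NS} studied the phenomenon for extensions
without new small sets, and ccc extensions were treated in~\cite{BLS,LS}.
Shelah has recently returned to the problem of finding the theories for which
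it occurs~\cite{Twins}, and we borrow his word ``twins''.

A countable complete theory is \emph{classifiable} if it is superstable and
has neither the dimensional order property (DOP) nor the omitting types order
property (OTOP). For the notion of Nadel and Stavi this is the dividing line,
by a result of Huuskonen, Hyttinen and Rautila~\cite{HHR}:

\begin{theorem}\label{old1}
Let $\mu=\mu^{\aleph_0}$ be regular. A theory is unclassifiable exactly when
it has non-isomorphic models of cardinality $\mu^+$ that become isomorphic in
a generic extension with no new sequences of length $\mu$.
\end{theorem}

The models in the proof differ by a stationary set, which the forcing
destroys. So there could still be a wider class of well-behaved theories,
whose models are determined by dimensions together with stationary sets.
Hellsten, Hyttinen and Shelah~\cite{HHS} introduced the notion that tests this
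possibility. Let $\kappa$ be regular and uncountable. We call a forcing notion
\emph{faithful} (for $\kappa$) if it adds no sequences of ordinals of length
less than $\kappa$ and preserves all stationary subsets of $\kappa$. Two
non-isomorphic structures of cardinality $\kappa$ are \emph{twins} if some
faithful forcing makes them isomorphic.

In a \emph{$(\kappa^+,\kappa)$-tree} there are no branches of length $\kappa$,
and each node has at most $\kappa$ immediate successors. Such a tree is
\emph{weakly semi-proper} if some faithful forcing adds a $\kappa$-branch to
it, and \emph{semi-proper} if the tree itself is such a forcing. The following
is from~\cite[Theorem~3]{HHS}.

\begin{theorem}\label{old2}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Twins of cardinality $\kappa$
exist exactly when there is a weakly semi-proper $(\kappa^+,\kappa)$-tree. In
that case every unstable theory has them, and so does every superstable theory
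with DOP or OTOP.
\end{theorem}

Under further cardinal arithmetic the same paper covers stable theories with
DOP. The stable unsuperstable theories without DOP remained, and these are the
natural candidates for a classification by stationary sets. The method behind
Theorem~\ref{old2} does not reach them. It rests on non-isomorphic models that
are equivalent in long Ehrenfeucht--Fra\"iss\'e games, and some stable
unsuperstable theories have no such models; see~\cite{HT,HK}. The basic stable
unsuperstable theory is $T_\omega$, the theory of equivalence relations
$\sim_n$, $n<\omega$, where $\sim_0$ has one class and each $\sim_n$-class
splits into infinitely many $\sim_{n+1}$-classes.

We show that, apart from large cardinal phenomena, there is no wider class.

\begin{theorem}\label{gap}
Let $\kappa=\kappa^{\aleph_0}>2^{\aleph_0}$ be a regular cardinal that is not
weakly compact in $L$. A countable complete theory has twins of cardinality
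$\kappa$ if and only if it is unclassifiable.
\end{theorem}

There are no twins at a weakly compact cardinal, by Theorem~\ref{old2}
and~\cite[Corollary~1]{HHS}. So if $V=L$ the picture is complete for regular
$\kappa\geq\aleph_2$: a theory has twins of cardinality $\kappa$ if and only
if it is unclassifiable and $\kappa$ is not weakly compact. The next theorem
lists what we prove.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{Ms} A classifiable theory has no twins of regular cardinality
$\kappa>2^{\aleph_0}$.
\item\label{Mc} Relative to a supercompact cardinal with an inaccessible above
it, it is consistent that $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$,
every unstable theory has twins of cardinality $\aleph_2$, and $T_\omega$ has
none.
\item\label{Mw} If $2^{\aleph_0}<2^{\aleph_1}$, then every unclassifiable
theory has twins of cardinality $\aleph_1$.
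\item\label{Mq} If $\kappa=\kappa^{\aleph_0}\geq\aleph_2$ is regular and
$\square(\kappa)$ holds, then there is a semi-proper
$(\kappa^+,\kappa)$-tree $R$ such that every unclassifiable theory has
non-isomorphic models of cardinality $\kappa$ that become isomorphic after
forcing with $R$.
\end{enumerate}
\end{theorem}

Clause~\ref{Ms} is a direct consequence of Shelah's structure theory and is
recorded in Section~\ref{prel}. Clauses \ref{Mc}, \ref{Mw} and~\ref{Mq} are
proved in Sections~\ref{cons}, \ref{weak} and~\ref{square} respectively.
Theorem~\ref{gap} follows from \ref{Ms} and~\ref{Mq}, because $\square(\kappa)$
holds whenever a regular $\kappa\geq\aleph_2$ is not weakly compact in
$L$~\cite{To87}.

By~\ref{Mc}, the hypothesis about $L$ cannot be dropped from
Theorem~\ref{gap}, and Theorem~\ref{old2} cannot be extended to all
unclassifiable theories. We do not know the exact consistency strength
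of~\ref{Mc}, nor whether ZFC proves the equivalence of Theorem~\ref{gap} at
some cardinal. At $\aleph_1$ we prove only the non-structure half.

Several ideas are borrowed. Comparing the leaves of a tree with a club in
order to tell models of unsuperstable theories apart goes back to Kojman and
Shelah~\cite{KS}. The construction of generic conditions along a coherent
sequence follows~\cite[Section~4]{HHS}. We also use Todorcevic's walks on
ordinals~\cite{To07} and, in Section~\ref{weak}, the connection between weak
diamond and uniformization found by Devlin and Shelah~\cite{DS}.

\section{Preliminaries and notation}\label{prel}

Theories are countable, complete and first order, and $\kappa$ is regular and
uncountable. For $X\subseteq\kappa$ we write $\acc^+X$ for the set of non-zero
$\delta<\kappa$ with $\sup(X\cap\delta)=\delta$, and $\acc X=X\cap\acc^+X$.
Stronger forcing conditions are smaller.

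The principle $\square(\kappa)$ asks for a sequence
$(u_\delta:\delta<\kappa)$ such that $u_{\delta+1}=\{\delta\}$, the set
$u_\delta$ is club in $\delta$ for limit $\delta$, and
$u_\gamma=u_\delta\cap\gamma$ whenever $\gamma\in\acc u_\delta$. The sequence
must have no thread, or equivalently:
\begin{equation}\label{nothread}
\text{no unbounded $S\subseteq\kappa$ has $\gamma\in\acc u_\delta$ for all
$\gamma<\delta$ in $S$.}
\end{equation}

A \emph{chain of models} is an increasing continuous sequence
$(N_\xi:\xi<\kappa)$ of elementary submodels of a large $H_\chi$, each of
cardinality less than $\kappa$, with $(N_\zeta:\zeta\leq\xi)\in N_{\xi+1}$.
\emph{Its club} is the set of limit ordinals $\xi$ with
$N_\xi\cap\kappa=\xi$. If $\kappa\geq\aleph_2$ and $\xi$ is in this club, then
every element of $N_\xi$ of cardinality at most $\aleph_1$ is a subset of
$N_\xi$.

An \emph{ordered tree} is a set $I$ with
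$K^{<\omega}\subseteq I\subseteq K^{\leq\omega}$ for some linear order $K$. It
carries the tree order and the lexicographic order. Its infinite members are
its \emph{leaves}. Two finite tuples from $I$ are \emph{similar} if
corresponding entries have the same length, and corresponding pairs of entries
have the same lexicographic order and longest common initial segments of the
same length.

The next lemma contains all the non-structure theory that we need. A
\emph{term} is allowed to have a finite tuple as its value.

\begin{lemma}\label{EM}
Let $T$ be unclassifiable and let $I_0$ be an uncountable ordered tree. There
are a set of at most $\aleph_1$ terms, one of which is written $a_s$, formulas
$\varphi_n$, $n<\omega$, of $\Lg_{\infty\omega_1}$ in the vocabulary of $T$,
and for each uncountable ordered tree $I$ a model $M(I)$ of $T$ of cardinality
$|I|$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
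\item\label{E1} Every finite tuple of $M(I)$ is the value $\sigma(\bar s)$ of
a term at a finite tuple $\bar s$ from $I$.
\item\label{E2} For fixed $I$, $n$, $\tau$ and $\sigma$, the truth of
$\varphi_n(\tau(\bar t),\sigma(\bar s))$ in $M(I)$ depends only on the
similarity class of $\bar t\cat\bar s$.
\item\label{E3} In any generic extension, $I\cong J$ implies
$M(I)\cong M(J)$.
\item\label{E4} Suppose that $I\cong I_0$ in some generic extension without
new $\omega$-sequences. Then for all leaves $x\in I$ and all $\nu\in I$ of
length $n$, we have $M(I)\models\varphi_n(a_x,a_\nu)$ if and only if
$\nu=x\rest n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is not superstable, whether stable or not, these are Shelah's
Ehrenfeucht--Mostowski models over ordered trees~\cite[VII.3.6]{Sh:c}. The
formulas are first order, and the conclusion of~\ref{E4} holds for all $I$.

Let $T$ be superstable with DOP or OTOP. We use the following result
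from~\cite{HT}; see also~\cite[Section~4]{Mo}. For every dense linear order
$O$, some model of $T$ has an expansion, in a vocabulary of cardinality at
most $\aleph_1$, that is generated by finite tuples $b_u$, $u\in O$, which are
indiscernible for quantifier-free formulas. Moreover, for some
$\psi\in\Lg_{\infty\omega_1}$ in the vocabulary of $T$, the formula
$\psi(b_u,b_v)$ holds if and only if $u<v$.

Given $I$, take two points $s^-<s^+$ for each $s\in I$. Order all these points
so that the intervals $[s^-,s^+]$ are nested for comparable nodes, with the
longer node inside, and are arranged lexicographically for incomparable nodes.
Let $O(I)$ be the field of rational functions over $\mathbb Q$ in these
points, ordered so that each point exceeds the field generated by the smaller
ones. Apply the quoted result to $O(I_0)$. Let $M(I)$ be the structure built
over $O(I)$ from the same template, reduced to the vocabulary of $T$. It is a
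model of $T$, because $O(I)$ and $O(I_0)$ are back-and-forth equivalent as
orders. Our terms are the terms of the template composed with rational
functions of the points $s^\pm$, with division by zero giving zero. Then
\ref{E1} and~\ref{E3} are clear.

Similar tuples from $I$ give tuples of field elements of the same order type.
A piecewise affine order automorphism of $O(I)$ takes one to the other, and it
induces an automorphism of $M(I)$. This proves~\ref{E2}. Put
$a_s=b_{s^-}\cat b_{s^+}$, and let $\varphi_n(a_x,a_\nu)$ be
$\psi(b_{\nu^-},b_{x^-})\wedge\psi(b_{x^+},b_{\nu^+})$. Then \ref{E4} holds
for $I_0$. It passes to $I$, since forcing without new $\omega$-sequences does
not change satisfaction in $\Lg_{\infty\omega_1}$.
\end{proof}

\begin{proposition}
If $T$ is classifiable and $\kappa>2^{\aleph_0}$, then $T$ has no twins of
cardinality $\kappa$.
\end{proposition}

\begin{proof}
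Let $\dot f$ name an isomorphism between models $A$ and $B$ of $T$ of
cardinality $\kappa$, in a faithful forcing. Consider the maps of cardinality
less than $\kappa$ that some condition forces to be contained in $\dot f$.
They have the back-and-forth property for sets of cardinality less than
$\kappa$, so $A$ and $B$ are $\Lg_{\infty\kappa}$-equivalent. For classifiable
$T$ and $\kappa>2^{\aleph_0}$, equivalent models of cardinality $\kappa$ are
isomorphic~\cite[XIII.1.1]{Sh:c}.
\end{proof}

\section{A consistency result}\label{cons}

We begin with a structure lemma for $T_\omega$. The forcing in it is allowed
to collapse $\kappa$. An ordinal $\delta$ is a \emph{closure point} of a
permutation $f$ of $\kappa$ if $f[\delta]=\delta$.

\begin{lemma}\label{structure}
Let $A$ and $B$ be models of $T_\omega$ with universe $\kappa$. Suppose that a
$\sigma$-closed forcing $Q$ adds an isomorphism $f:A\to B$ such that
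$f\rest\gamma\in V$ for all $\gamma<\kappa$, and such that every stationary
subset of $\kappa$ from $V$ contains a closure point of $f$. Then $A\cong B$
in $V$.
\end{lemma}

\begin{proof}
For $q\in Q$, consider the set of those $\delta$ that some extension of $q$
forces to be a closure point. Its complement is forced by $q$ to contain no
closure point, so the set contains a club $C_q$. We take $0\in C_q$.

Suppose that $q$ forces $f[X]=Y$, where $X$ and $Y$ are $\sim_n$-classes. We
find a bijection $X'\mapsto Y'$ from the $\sim_{n+1}$-classes in $X$ onto
those in $Y$, such that for each $X'$ some extension of $q$ forces
$f[X']=Y'$.

Define an increasing continuous sequence $(\delta_i:i<\kappa)$ in $C_q$,
starting from $\delta_0=0$. Given $\delta_i$, let $q'\leq q$ force that
$\delta_i$ is a closure point, and pick $\delta_{i+1}>\delta_i$ in
$C_q\cap C_{q'}$. Let $q_i\leq q'$ force that $\delta_{i+1}$ is a closure
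point and decide $f\rest\delta_{i+1}$. A class meets a closure point $\delta$
if and only if its image does. Hence $q_i$ determines a bijection between the
$\sim_{n+1}$-classes in $X$ and in $Y$ whose least elements lie in
$[\delta_i,\delta_{i+1})$. The union of these bijections is as required.

Starting from the universes and repeating this step, we obtain an isomorphism
between the trees of classes of $A$ and of $B$. Each matched pair of classes
carries a condition, and the conditions decrease along branches. Let
$(X_n:n<\omega)$ and $(Y_n:n<\omega)$ be matched branches, with intersections
$X$ and $Y$. A lower bound of their conditions forces $f[X]=Y$. If $X$ or $Y$
is bounded in $\kappa$, then both are contained in a closure point $\delta$,
and $f\rest\delta\in V$ shows that $|X|=|Y|$. Otherwise both have cardinality
$\kappa$. Choose a bijection from $X$ onto $Y$ for each pair of matched
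branches. The union of these maps is an isomorphism.
\end{proof}

In particular a $\sigma$-closed faithful forcing never identifies twins of
$T_\omega$. This is why the constructions of the later sections take place at
cofinality $\omega$.

Let $\kappa$ be supercompact, and indestructibly so under $\kappa$-directed
closed forcing~\cite{La}. Let $\lambda>\kappa$ be inaccessible. Let $G$ be
generic for $\Col(\kappa,{<}\lambda)$, let $G'$ be generic over $V[G]$ for
$\Col(\omega_1,{<}\kappa)$, and put $W=V[G][G']$. In $W$ we have
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2=\kappa$. By
\cite[Proposition~3]{HHS}, CH gives a semi-proper
$(\aleph_3,\aleph_2)$-tree. So by Theorem~\ref{old2} all unstable theories
have twins of cardinality $\aleph_2$ in $W$.

\begin{proposition}
In $W$ the theory $T_\omega$ has no twins of cardinality $\aleph_2$.
\end{proposition}

\begin{proof}
Let $A,B\in W$ be models of $T_\omega$ with universe $\kappa$, and suppose
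that a faithful $P\in W$ adds an isomorphism $f^*:A\to B$. By the chain
condition, $A$ and $B$ belong to $V_1=V[G_0][G']$, where $G_0$ is a proper
initial part of $G$. The rest of the collapse is $\kappa$-closed in $V[G_0]$
and $\sigma$-closed in $V_1$. The models $V_1$ and $W$ have the same bounded
subsets of $\kappa$, and $\mathcal P(\kappa)^{V_1}$ has cardinality $\kappa$
in $W$.

Stationary subsets of $\kappa$ from $V_1$ are stationary in $W$. To see this,
let $p\in G'$ force over $V[G_0]$ that $\dot S$ is stationary. For each
$q\leq p$, the ordinals that some extension of $q$ forces into $\dot S$ form a
stationary set in $V[G_0]$, and hence in $V[G]$. By density, the value of
$\dot S$ meets every club of $V[G]$, and every club of $W$ contains one of
these.

In $W$, let $(S_\xi:\xi<\kappa)$ list the stationary subsets of $\kappa$ from
$V_1$, and let $(e_\xi:\xi<\kappa)$ list ${}^{<\kappa}\kappa$. Let $Y$ be the
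set of $\delta<\kappa$ for which there is an isomorphism
$s:A\rest\delta\to B\rest\delta$ with the following two properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $s\rest\gamma\in\{e_\xi:\xi<\delta\}$ for all $\gamma<\delta$;
\item for each $\xi<\delta$ there is $\gamma\in S_\xi\cap\delta$ with
$s[\gamma]=\gamma$.
\end{enumerate}
Since $P$ is faithful, $f^*\rest\delta$ belongs to $W$ and has these
properties for club many $\delta$. So $P$ forces that $Y$ contains a club. By
faithfulness again, $Y$ contains a club in $W$.

The cardinal $\kappa$ is measurable in $V[G]$. Let $j$ be the ultrapower
embedding by a normal measure, and let $H$ be generic over $W$ for
$\Col(\omega_1,[\kappa,j(\kappa)))$. In $W[H]$ the embedding extends to $W$,
and $\kappa\in j(Y)$. A witness to this is an isomorphism $f:A\to B$. We have
$j(e_\xi)=e_\xi$ and $j(S_\xi)\cap\kappa=S_\xi$ for $\xi<\kappa$. Therefore
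all proper initial segments of $f$ lie in $V_1$, and every $S_\xi$ contains a
closure point of $f$. Now $W[H]$ is an extension of $V_1$ by $\sigma$-closed
forcing. Lemma~\ref{structure}, applied in $V_1$ below a condition that forces
these facts, gives $A\cong B$.
\end{proof}

\section{Using the weak diamond}\label{weak}

We use the weak diamond of~\cite{DS} in the following form. If
$2^{\aleph_0}<2^{\aleph_1}$, then for every
$F:{}^{<\omega_1}\omega_1\to2$ there is $c:\omega_1\to2$ such that, for every
$g:\omega_1\to\omega_1$, we have $F(g\rest\delta)\neq c(\delta)$ for
stationarily many $\delta$.

\begin{proposition}
If $2^{\aleph_0}<2^{\aleph_1}$, then every unclassifiable theory has twins of
cardinality $\aleph_1$.
\end{proposition}

\begin{proof}
For each limit $\delta<\omega_1$ fix an increasing cofinal
$\eta_\delta:\omega\to\delta$. Order $K=\omega_1\times\mathbb Z$
lexicographically. For $c:\omega_1\to2$, let $I_c$ consist of $K^{<\omega}$
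and of those $x\in K^\omega$ such that, for some $\delta$, we have
$x(n)=(\eta_\delta(n),c(\delta))$ for almost all $n$. Then $|I_c|=\aleph_1$.
Write $I_0$ for the tree given by the zero function, and apply Lemma~\ref{EM}
to it.

Let $P_c$ be the usual uniformization forcing. Its conditions are the
functions $p:\alpha\to2$, $\alpha<\omega_1$, such that for each limit
$\delta\leq\alpha$ we have $p(\eta_\delta(n))=c(\delta)$ for almost all $n$.
We recall why $P_c$ is faithful. Countably many ladders have pairwise disjoint
final segments. So a condition can be extended to any greater countable
length, with finitely many new values prescribed. Let $N\prec H_\chi$ be
countable with $P_c\in N$, and let $\delta=N\cap\omega_1$. Given a condition
$p\in N$ and a dense set in $N$, take a countable elementary submodel $N'\in N$
of a smaller $H_{\chi'}$ that contains both. Only finitely many
$\eta_\delta(n)$ lie in $N'$. Inside $N'$, extend $p$ so that those of them
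not yet in its domain get the value $c(\delta)$, and then extend into the
dense set. After $\omega$ such steps we have an $N$-generic sequence whose
union is a condition.

If $h:\omega_1\to2$ is the generic function, then
$(\alpha,z)\mapsto(\alpha,z+h(\alpha))$ is an automorphism of $K$ that carries
$I_0$ onto $I_c$. So $P_c$ forces $M(I_0)\cong M(I_c)$, and the conclusion of
Lemma~\ref{EM}\ref{E4} holds for every $I_c$. It remains to find $c$ with
$M(I_c)\not\cong M(I_0)$.

Let $x_\delta(n)=(\eta_\delta(n),0)$. For $\epsilon<2$, let
$\nu^\epsilon_{\delta,n}$ be $x_\delta\rest n$ followed by
$(\eta_\delta(n),\epsilon)$. Consider the type
\[
p_\delta(z)=\{\varphi_{n+1}(z,a_{\nu^0_{\delta,n}})\wedge
\neg\varphi_{n+1}(z,a_{\nu^1_{\delta,n}}):n<\omega\}.
\]
If $c(\delta)=0$, then $a_{x_\delta}$ realizes it in $M(I_c)$. If
$c(\delta)=1$, then $x_\delta\notin I_c$. For any finite $\bar t$ from $I_c$
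there is then an $n$ such that no entry of $\bar t$ extends $x_\delta\rest n$.
The tuples $\bar t\cat\nu^0_{\delta,n}$ and $\bar t\cat\nu^1_{\delta,n}$ are
similar, so no $\tau(\bar t)$ realizes $p_\delta$. Thus $M(I_c)$ realizes
$p_\delta$ if and only if $c(\delta)=0$.

Code the nodes in $K^{<\omega}$ and the finite tuples of $M(I_0)$ by countable
ordinals. For $\delta$ in some club, all parameters of $p_\delta$ are indexed
by nodes with codes below $\delta$. For such $\delta$ and
$g:\delta\to\omega_1$, let $F(g)=0$ if $M(I_0)$ realizes the type obtained
from $p_\delta$ by replacing each $a_\nu$ with $g(\nu)$. In all other cases
let $F(g)=1$. Let $c$ be given by the weak diamond. If $f:M(I_c)\to M(I_0)$
were an isomorphism, then $g(\nu)=f(a_\nu)$ would satisfy
$F(g\rest\delta)=c(\delta)$ on a club, which is impossible.
\end{proof}

\section{Twins from a square sequence}\label{square}

This section is devoted to clause~\ref{Mq} of Theorem~\ref{main}, which we
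state again.

\begin{proposition}\label{sq}
Let $\kappa=\kappa^{\aleph_0}\geq\aleph_2$ be regular and assume
$\square(\kappa)$. There is a semi-proper $(\kappa^+,\kappa)$-tree $R$ such
that every unclassifiable theory has non-isomorphic models of cardinality
$\kappa$ that become isomorphic after forcing with $R$.
\end{proposition}

We first reduce the proposition to the existence of an ideal with two
properties. Then we define the ideal from a colouring, and finally we study
the forcing.

\subsection*{The models}

\begin{lemma}\label{models}
Let $\kappa=\kappa^{\aleph_0}\geq\aleph_2$, and let $\J$ be an ideal on
$\kappa$ that contains the finite sets. Assume the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{J1} Every club of $\kappa$ contains ordinals
$\alpha_0<\alpha_0'<\alpha_1<\alpha_1'<\cdots$ such that each member of $\J$
is disjoint from infinitely many of the intervals $[\alpha_n,\alpha'_n)$.
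\item\label{J2} The faithful forcing $P$ adds a club $D$ all of whose
countable subsets belong to $\J$.
\end{enumerate}
Then every unclassifiable theory has non-isomorphic models of cardinality
$\kappa$ that $P$ makes isomorphic.
\end{lemma}

\begin{proof}
Let $K$ be the set of finite sequences from $\kappa\times2$. Order it
lexicographically, with a sequence preceding its proper extensions. For
$w\in K$, let $\ell(w)$ be the set of first coordinates of the entries of $w$.
Let $\ell'(w)$ be defined in the same way but ignoring the initial entry of
$w$. Put
\begin{align*}
I&=K^{<\omega}\cup\{x\in K^\omega:\textstyle\bigcup_n\ell'(x(n))\in\J\},\\
J&=K^{<\omega}\cup\{x\in K^\omega:\textstyle\bigcup_n\ell(x(n))\in\J\}.
\end{align*}
Both trees have cardinality $\kappa$. Apply Lemma~\ref{EM} with $I_0=I$. We
show that $M(I)$ and $M(J)$ are as required.

\medskip\noindent\emph{The trees become isomorphic.}
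Work in the extension by $P$, and assume that $0\in D$. Let $\bK$ be the order
$K$ with each $w$ labelled by $\ell(w)\setminus D$. Let $\bK'$ be $K$ with $w$
labelled by $\ell'(w)\setminus D$. Isomorphisms of labelled orders are
required to preserve labels. We claim that $\bK\cong\bK'$.

We use Lindenbaum's argument for linear orders; see~\cite{Ro}. Suppose that
$\bK=A+e[\bK]+B$, where $e$ is an isomorphism onto an interval. Iterating $e$
shows that $\bK$ begins with $\omega$ copies of $A$ and ends with $\omega^*$
copies of $B$. Hence $A+\bK\cong\bK\cong\bK+B$. It follows that
\begin{equation}\label{absorb}
\text{every interval of $\bK$ of the form $\bK+X+\bK$ is isomorphic to $\bK$.}
\end{equation}
Indeed, if $\bK\cong A+\bK+X+\bK+B$, then the two copies of $\bK$ give
$A+\bK\cong\bK$ and $\bK+B\cong\bK$ respectively.

Let $K_{\alpha,i}$ be the interval of sequences with initial entry
$(\alpha,i)$. In $\bK'$ each of these intervals is a copy of $\bK$. So $\bK'$
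consists of a point labelled $\emptyset$ followed by $\kappa$ copies of $\bK$
in order type $\kappa$.

In $\bK$ the interval $K_{\alpha,i}$ is a copy of $\bK$ when $\alpha\in D$.
Divide the non-empty sequences into the following intervals. For $\gamma=0$
and for $\gamma\in\acc D$, take $K_{\gamma,0}$. For consecutive elements
$\gamma<\gamma'$ of $D$, take the union of the $K_{\alpha,i}$ with
$(\gamma,1)\leq(\alpha,i)\leq(\gamma',0)$. As $D$ is club, these intervals
form a partition of order type $\kappa$. By~\eqref{absorb} each is a copy of
$\bK$. The claim follows.

Thus $K$ has an automorphism $\pi$ with
$\ell(\pi(w))\setminus D=\ell'(w)\setminus D$ for all $w$. For
$x\in K^\omega$, the sets $\bigcup_n\ell'(x(n))$ and
$\bigcup_n\ell(\pi(x(n)))$ differ by a countable subset of $D$. So either both
or neither belong to $\J$. There are no new $\omega$-sequences, and therefore
$\pi$ carries $I$ onto $J$. Hence $P$ forces $M(I)\cong M(J)$.

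\medskip\noindent\emph{The models are not isomorphic.}
Identify $\beta<\kappa$ with the one-entry sequence
$\langle(\beta,0)\rangle\in K$. Since $\ell'$ vanishes on such sequences,
$\kappa^{\leq\omega}\subseteq I$. Suppose that $f:M(I)\to M(J)$ is an
isomorphism. For $\nu\in\kappa^{<\omega}$ write
$f(a_\nu)=\sigma_\nu(\bar s_\nu)$. Take a chain of models such that $N_0$
contains the set of terms and the function
$\nu\mapsto(\sigma_\nu,\bar s_\nu)$. Apply~\ref{J1} to its club, and let
$x=(\alpha_n:n<\omega)\in I$. Write $f(a_x)=\tau(\bar t)$.

We say that the members of $\ell(w)$ \emph{occur} in any node that has $w$ as
an entry. The set $X$ of ordinals occurring in $\bar t$ belongs to $\J$. Each
entry of $\bar t$ lies in $N_{\alpha_n'}\setminus N_{\alpha_n}$ for at most
one $n$. So we can choose $n$ such that, writing $\alpha=\alpha_n$ and
$\alpha'=\alpha_n'$,
\begin{equation}\label{choice}
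X\cap[\alpha,\alpha')=\emptyset
\quad\text{and no entry of $\bar t$ lies in $N_{\alpha'}\setminus N_\alpha$.}
\end{equation}
Let $\rho=x\rest n\in N_\alpha$. For $\beta<\kappa$, abbreviate
$\sigma_{\rho\cat\beta}$ and $\bar s_{\rho\cat\beta}$ to $\sigma_\beta$ and
$\bar s_\beta$. If $\beta<\alpha'$, then $\bar s_\beta\in N_{\alpha'}$, so all
ordinals occurring in $\bar s_\beta$ are below $\alpha'$.

Let $k<\omega$ exceed the lengths of the finite entries of
$\bar t\cat\bar s_\alpha$ and the lengths of the common initial segments of
its distinct entries. Write $\bar s\rest k$ for entrywise restriction. Let $v$
be the finite set of ordinals below $\alpha$ that occur in
$\bar s_\alpha\rest k$. For $\xi<\kappa$, call $\beta$ a \emph{$\xi$-copy} if
the following hold:
\begin{itemize}
\item $\beta\geq\xi$, $\sigma_\beta=\sigma_\alpha$, and $\bar s_\beta$ is
similar to $\bar s_\alpha$;
\item $\bar s_\beta$ agrees with $\bar s_\alpha$ at those places where the
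entry of $\bar s_\alpha$ belongs to $N_\alpha$;
\item $\bar s_\beta\rest k$ arises from $\bar s_\alpha\rest k$ by an order
preserving substitution of ordinals that fixes the members of $v$ and sends
the other ordinals to ordinals $\geq\xi$.
\end{itemize}
This relation between $\beta$ and $\xi$ is definable from parameters in
$N_\alpha$. The ordinal $\alpha$ is a $\xi$-copy for each $\xi<\alpha$. By
elementarity, $\xi$-copies exist for all $\xi<\kappa$, and $N_{\alpha'}$
contains an $(\alpha+1)$-copy $\beta$.

We check that $\bar t\cat\bar s_\alpha$ and $\bar t\cat\bar s_\beta$ are
similar. The substitution moves only ordinals in $[\alpha,\alpha')$, and it
keeps them in that interval. By~\eqref{choice} it remains order preserving
when extended by the identity on $X$. So the restrictions of the two tuples to
$k$ are similar. Now let $t$ be an entry of $\bar t$, let $s$ be an entry of
$\bar s_\alpha$, and let $s'$ be the corresponding entry of $\bar s_\beta$. If
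$s\in N_\alpha$, then $s'=s$. Otherwise $s\neq t$ by~\eqref{choice}. Then the
order and the common initial segment of $s$ and $t$ are already determined by
$s\rest k$ and $t\rest k$, and the pair $s',t$ behaves in the same way. Pairs
of entries within $\bar s_\alpha$ are covered by the first requirement on
$\beta$.

By Lemma~\ref{EM}\ref{E2} and the fact that $f$ is an isomorphism,
$\varphi_{n+1}(a_x,a_{\rho\cat\alpha})$ and
$\varphi_{n+1}(a_x,a_{\rho\cat\beta})$ have the same truth value in $M(I)$.
But $x\rest(n+1)=\rho\cat\alpha\neq\rho\cat\beta$, which contradicts
Lemma~\ref{EM}\ref{E4}.
\end{proof}

\subsection*{The colouring}

Given $c_\delta:\delta\to\omega$ and $X\subseteq\kappa$, we say that the
colour $k$ is \emph{cofinal in $X$ at $\delta$} if
$\{\beta\in X\cap\delta:c_\delta(\beta)=k\}$ is unbounded in $\delta$.

\begin{lemma}\label{colouring}
Assume $\kappa\geq\aleph_2$ and $\square(\kappa)$. There are a
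$\square(\kappa)$-sequence $(u_\delta:\delta<\kappa)$, a stationary set
$Z\subseteq\kappa$ of limit ordinals, and functions
$c_\delta:\delta\to\omega$ for limit $\delta<\kappa$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{C1} If $\gamma\in\acc u_\delta$, then
$c_\gamma=c_\delta\rest\gamma$ and $c_\delta(\gamma)\leq1$.
\item\label{C2} If $\alpha\in Z\cap\delta$, then $c_\delta$ is constant on
$[\beta,\alpha]$ for some $\beta<\alpha$.
\item\label{C3} For every club $E$ there is $\delta$ of cofinality $\omega$
at which infinitely many colours are cofinal in $E\cap Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two standard facts about a $\square(\kappa)$-sequence
(compare~\cite{To07}), and include the proofs.

First, the sequence can be chosen so that
\[
Z_\zeta=\{\delta<\kappa:\delta\text{ is a limit and }\min u_\delta=\zeta\}
\]
is stationary for uncountably many $\zeta$. For $\epsilon<\kappa$, let
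$W_\epsilon$ be the set of values that
$\delta\mapsto\min(u_\delta\setminus\epsilon)$ takes on a stationary set. By
Fodor's lemma the value belongs to $W_\epsilon$ for all $\delta$ in a club
$C_\epsilon$. Suppose that every $W_\epsilon$ is bounded. Consider the limit
ordinals in the diagonal intersection of the $C_\epsilon$ that are closed
under $\epsilon\mapsto\sup W_\epsilon$. Any two of them, $\gamma<\delta$,
satisfy $\gamma\in\acc u_\delta$, contrary to~\eqref{nothread}. So some
$W_\epsilon$ is unbounded, and we replace $u_\delta$ by
$u_\delta\setminus\epsilon$ for all limit $\delta>\epsilon$. Coherence
and~\eqref{nothread} are preserved. Note that if $\gamma\in\acc u_\delta$,
then $\gamma\in Z_\zeta$ if and only if $\delta\in Z_\zeta$.

The \emph{walk} from $\delta$ to $\alpha<\delta$ is the sequence
$\delta=\delta_0>\dots>\delta_m=\alpha$ given by
$\delta_{j+1}=\min(u_{\delta_j}\setminus\alpha)$. Put
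$\rho_2(\alpha,\delta)=m$. Suppose that $\alpha$ is a limit. For $j<m-1$ the
set $u_{\delta_j}\cap\alpha$ is bounded in $\alpha$. This gives the following
observation.
\begin{itemize}
\item[$(*)$] For all sufficiently large $\beta<\alpha$, the walk from $\delta$
to $\beta$ consists of $\delta_0,\dots,\delta_{m-1}$ followed by the walk from
$\alpha$ to $\beta$, except that $\alpha$ itself is omitted when
$\alpha\in\acc u_{\delta_{m-1}}$.
\end{itemize}

The second fact is that for every club $E$ and $k<\omega$ there is a club
$E^k$ of limit ordinals such that
\begin{equation}\label{long}
\sup\{\alpha\in E\cap\delta:\rho_2(\alpha,\delta)\geq k\}=\delta
\quad\text{for all }\delta\in E^k.
\end{equation}
Take $E^0=\acc E$. Given $E^k$, suppose that $(E^k\cap\delta)\setminus
u_\delta$ is bounded in $\delta$ for stationarily many $\delta\in\acc E^k$. On
a stationary set the bound is constant, and this set
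contradicts~\eqref{nothread}. So $(E^k\cap\delta)\setminus u_\delta$ is
unbounded in $\delta$ for all $\delta$ in a club $E^{k+1}\subseteq\acc E^k$.
Each $\gamma\in(E^k\cap\delta)\setminus u_\delta$ has
$\rho_2(\gamma,\delta)\geq2$. By~$(*)$,
$\rho_2(\alpha,\delta)>\rho_2(\alpha,\gamma)$ for all sufficiently large
$\alpha<\gamma$. This gives~\eqref{long} for $k+1$.

Let $W$ be a set of $\aleph_1$ ordinals $\zeta$ for which $Z_\zeta$ is
stationary. For $\zeta\in W$ and $\beta<\delta$, let
$\delta_0,\dots,\delta_m$ be the walk from $\delta$ to $\beta$, and put
\[
c^\zeta_\delta(\beta)=\min\{j:\delta_j\in Z_\zeta\cup\{\beta\}\}.
\]
These functions satisfy \ref{C1} and~\ref{C2} with $Z=Z_\zeta$. For~\ref{C1},
the walks from $\gamma$ and from $\delta$ to any $\beta<\gamma$ differ only in
their first terms, and these lie both inside or both outside $Z_\zeta$. Also
$\rho_2(\gamma,\delta)=1$. For~\ref{C2} we use~$(*)$. If $\alpha$ is omitted
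from the walk to $\beta$, then already $\delta_{m-1}\in Z_\zeta$. So in either
case $c^\zeta_\delta(\beta)=c^\zeta_\delta(\alpha)$ for all sufficiently large
$\beta<\alpha$.

It remains to find one $\zeta\in W$ that satisfies~\ref{C3}. Suppose that for
each $\zeta\in W$ the club $E_\zeta$ is a counterexample. Since
$\kappa\geq\aleph_2$, the set
$E=\bigcap_{\zeta\in W}\acc^+(E_\zeta\cap Z_\zeta)$ is club, and there is
$\delta\in\bigcap_kE^k$ of cofinality $\omega_1$. Let $A_k$ be the unbounded
subset of $\delta$ that appears in~\eqref{long}. Call $\zeta$
\emph{exceptional for $k$} if the walk from $\delta$ to $\alpha$ meets
$Z_\zeta$ for all sufficiently large $\alpha\in A_k$. A walk meets only
finitely many $Z_\zeta$, and $\cf\delta>\omega$. So only finitely many $\zeta$
are exceptional for each $k$. Choose $\zeta\in W$ that is exceptional for no
$k$.

For each $k$ there are now unboundedly many $\alpha\in A_k$ whose walk avoids
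$Z_\zeta$. By~$(*)$, all sufficiently large $\beta$ below such an $\alpha$
have $c^\zeta_\delta(\beta)\geq k$. Since $\alpha\in E$, we can take these
$\beta$ in $E_\zeta\cap Z_\zeta$. As $\cf\delta>\omega$, some colour $\geq k$
is cofinal in $E_\zeta\cap Z_\zeta$ at $\delta$. Thus infinitely many colours
are cofinal there. For club many $\gamma<\delta$, each of them occurs
unboundedly often in $E_\zeta\cap Z_\zeta\cap\gamma$. Choose such a $\gamma$
in $\acc u_\delta$ and of cofinality $\omega$. By~\ref{C1}, this contradicts
the choice of $E_\zeta$.
\end{proof}

Fix the objects given by Lemma~\ref{colouring}. Let $\J$ consist of those
$X\subseteq\kappa$ such that, at every limit $\delta<\kappa$, only finitely
many colours are cofinal in $X$. This is an ideal that contains the finite
sets.

We verify condition~\ref{J1} of Lemma~\ref{models}. Given a club $E$, apply
Lemma~\ref{colouring}\ref{C3} to $\acc E$. We obtain $\delta$, an infinite set
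of colours, and an increasing sequence $(\alpha_n^*:n<\omega)$ in
$Z\cap\acc E$ with limit $\delta$, such that each of these colours equals
$c_\delta(\alpha^*_n)$ for infinitely many $n$. By
Lemma~\ref{colouring}\ref{C2} there are $\alpha_n<\alpha_n'<\alpha_n^*$ in
$E$, above all the earlier $\alpha^*_m$, such that $c_\delta$ is constant on
$[\alpha_n,\alpha^*_n]$. If $X\in\J$, then one of our colours is not cofinal
in $X$ at $\delta$. So $X$ misses almost all of the infinitely many intervals
$[\alpha_n,\alpha_n')$ that have this colour.

\subsection*{The forcing}

Let $R$ be the set of non-empty closed bounded subsets of $\kappa$ that belong
to $\J$, ordered by end extension. No club belongs to $\J$, so $R$ is a
$(\kappa^+,\kappa)$-tree. If $r\in R$ and $\beta>\max r$, then
$r\cup\{\beta\}\in R$. The union $D$ of a generic branch is therefore closed
and unbounded in $\kappa$, and each bounded part of $D$ is contained in a
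condition. By Lemma~\ref{models}, Proposition~\ref{sq} will follow once we
know that $R$ is faithful.

\begin{lemma}\label{generic}
Let $r_0\in R$, let $\mathcal D_i$, $i<\kappa$, be dense open subsets of $R$,
and let $\dot C$ name a closed unbounded subset of $\kappa$. For club many
$\delta<\kappa$ there is $r\leq r_0$ that forces $\delta\in\dot C$ and belongs
to $\mathcal D_i$ for all $i<\cf\delta$.
\end{lemma}

\begin{proof}
For $r\in R$ and $i<\kappa$, choose an extension $F(r,i)\in\mathcal D_i$ of
$r$ that forces $\dot C$ to meet the interval $(\max r,\max F(r,i))$. Take a
chain of models such that $N_0$ contains $r_0$, $F$, $Z$ and the sequences of
the $u_\gamma$ and the $c_\gamma$. Let $E$ be its club, and let
$\delta\in\acc^+(E\cap Z)$.

We choose an unbounded $A\subseteq E\cap Z\cap\delta$ according to two cases.
In the first case some colour $k$ is cofinal in $E\cap Z$ at $\delta$, and we
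let $A=\{\alpha\in E\cap Z\cap\delta:c_\delta(\alpha)=k\}$. In the second case
no colour is. Then $\cf\delta=\omega$, and we take $A$ of order type $\omega$.

We build a decreasing sequence of conditions $r_i\in N_\delta$ until their
maxima reach $\delta$. Given $r_i$, let $\alpha_i$ be the least element of $A$
such that $r_i\in N_{\alpha_i}$ and $u_\delta$ meets $(\max r_i,\alpha_i)$.
Let $\beta_i<\alpha_i$ be least such that $u_\delta$ meets
$(\max r_i,\beta_i)$ and $c_\delta$ is constant on $[\beta_i,\alpha_i]$. It
exists by Lemma~\ref{colouring}\ref{C2}. Put
\[
r_{i+1}=F(r_i\cup\{\beta_i\},i)\cup\{\alpha_i\}.
\]
Since $i\leq\max r_i$, the value of $F$ here belongs to $N_{\alpha_i}$. So
$r_{i+1}$ is a condition in $N_\delta$, and
$r_{i+1}\setminus r_i\subseteq[\beta_i,\alpha_i]$.

At a limit $i$, let $\gamma=\sup_{j<i}\max r_j$ and
$r_i=\bigcup_{j<i}r_j\cup\{\gamma\}$. By construction either $\gamma=\delta$
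or $\gamma\in\acc u_\delta$, so $c_\gamma=c_\delta\rest\gamma$. To see that
$r_i\in R$, we only have to check the requirement at $\gamma$. A point of
$(r_i\cap\gamma)\setminus r_0$ either lies in some $[\beta_j,\alpha_j]$ or was
added at an earlier limit stage. A point of the latter kind belongs to
$\acc u_\delta$ and has colour at most $1$. In the first case, therefore, only
the colours $0$, $1$ and $k$ can be cofinal in $r_i$ at $\gamma$. In the
second case $i=\omega$ and $\gamma=\delta$, and no colour is cofinal.

If $\gamma<\delta$, we must also check that $r_i\in N_\delta$. This arises
only in the first case. The construction up to stage $i$ is then definable
from $r_0$, $F$, $Z$, $k$, $u_\gamma$, $c_\gamma$ and
$(N_\xi:\xi\leq\gamma)$. All of these belong to $N_{\gamma+1}$, and hence so
does $r_i$.

The construction ends at a limit stage $i\geq\cf\delta$ with a condition $r$
such that $\max r=\delta$. This condition lies in $\mathcal D_j$ for all
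$j<i$. It forces that $\dot C\cap\delta$ is unbounded in $\delta$, and so that
$\delta\in\dot C$.
\end{proof}

Let $\theta<\kappa$ be an infinite regular cardinal. Taking $\delta$ of
cofinality $\theta$ in the lemma shows that the intersection of $\theta$ dense
open sets is dense. The same follows for singular $\theta$ by induction. So
$R$ adds no sequences of length less than $\kappa$. Taking $\delta$ in a given
stationary set shows that this set remains stationary. Thus $R$ is faithful,
and Proposition~\ref{sq} is proved.

If moreover $\kappa^{<\kappa}=\kappa$, then $R$ has cardinality $\kappa$. In
that case the forcing preserves all cardinals, all cofinalities, and the
stationary subsets of every regular cardinal.

\end{document}
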